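# An elementary proof of the Ott–Brown theorem on the mixed problem for the planar Lamé system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ott and Brown proved that the mixed problem for the Lamé system in a planar Lipschitz domain is well posed in $L^p$ for $1<p<p_0$, and in Hardy spaces for $p_1<p\le 1$. We prove the whole theorem directly from the weak formulation. The proof uses no Green function, no singular integral estimate, and no solvability theory for the pure Dirichlet, regularity or traction problems.

## 1. Introduction

### Setting

Let $\Omega\subset\mathbb R^2$ be a bounded connected Lipschitz domain. Thus for each $x\in\partial\Omega$, after a rotation, $\Omega$ agrees in $B(x,r_0)$ with the epigraph $\{y_2>\psi(y_1)\}$ of an $M$-Lipschitz function. Write $\sigma$ for arclength, $\nu$ for the outer normal, $\Delta(x,r)=\partial\Omega\cap B(x,r)$, and $d(z)=\operatorname{dist}(z,\partial\Omega)$. Put $\xi^\perp=(-\xi_2,\xi_1)$. For a function $g$ on $\partial\Omega$, let $g'$ be its arclength derivative in the direction $\nu^\perp$. Primes on exponents denote Hölder conjugates.

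For $\mu>0$, $\lambda+\mu>0$ and $0\le s\le\mu$, define on $2\times2$ matrices
$$AU=\mu U+sU^T+(\lambda+\mu-s)(\operatorname{tr}U)I,\qquad Q(U)=AU:U.$$
The map $A$ is symmetric and $Q(U)\gtrsim|U+U^T|^2$. The Lamé operator and the traction are
$$Lu=\operatorname{div}A\nabla u=\mu\Delta u+(\lambda+\mu)\nabla\operatorname{div}u,\qquad \partial_Au=(A\nabla u)\nu .$$

Let $D\subset\partial\Omega$ be nonempty and relatively open. Put $N=\partial\Omega\setminus D$, $\Lambda=\overline D\cap N$ and $\delta=\min\{\operatorname{dist}(\cdot,\Lambda),r_0\}$. We assume that, for some $\epsilon\ge0$ and all $0<r\le r_0$,
$$\sigma(D\cap B(x,r))\ge r/M\qquad(x\in D),\tag{H1}$$
$$\int_{\Omega\cap B(x,r)}\delta^{-m}\,dy\le C_mr^{2-m}\qquad(x\in\partial\Omega,\ 0\le m<2-\epsilon).\tag{H2}$$
After enlarging $M$, (H1) follows from the corkscrew condition of [OB]. Condition (H2) follows from one of their two integral conditions. By (H1), $\Lambda$ has no density points, so $\sigma(\Lambda)=0$.

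The nontangential maximal function is $F^*(x)=\sup_{\Gamma(x)}|F|$, where $\Gamma(x)=\{z\in\Omega:|z-x|<C_\Gamma d(z)\}$. Different apertures give comparable $L^p$ quasinorms, so we take $C_\Gamma$ large.

**Hardy spaces.** Let $x\in\partial\Omega$ and $0<r\le r_1:=\sigma(\partial\Omega)$.

- An *atom* of radius $r$ is a function $f$ supported in $\Delta(x,r)$ with $|f|\le1$ and $\int f\,d\sigma=0$.
- A *1-atom* of radius $r$ is a Lipschitz function $g$ supported in $\Delta(x,r)$ with $|g'|\le1$ and $|g|\le r$.

For $1/2<p\le1$, the spaces $H^p$ and $H^{1,p}$ consist of the sums $\sum\gamma_jf_j$ of atoms and $\sum\gamma_jg_j$ of 1-atoms, respectively. Here $\gamma_j\ge0$, and the quasinorm is $\inf(\sum\gamma_j^pr_j)^{1/p}$. The sums converge in $L^1$, except that for $H^p$ with $p<1$ they converge in the dual of $C^\alpha$, where $\alpha=1/p-1$. The space $H^p(N)$ consists of restrictions to $N$, with the quotient quasinorm. For $p<1$, this means restriction to test functions vanishing on $D$.

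These are the spaces of [OB], with the atoms renormalized. Large radii matter only when $\partial\Omega$ is disconnected. They must then be allowed, since a traction need not have mean zero on each component.

**The problem.** We say that $u$ solves $(\mathrm{MP})_p$ with data $(f,g)$ if
$$Lu=0\ \text{in }\Omega,\qquad \partial_Au=f\ \text{on }N,\qquad u=g\ \text{on }D,\qquad(\nabla u)^*\in L^p(\partial\Omega).$$
Boundary values are nontangential limits a.e., with one exception. For $p<1$ the traction is defined, as in [OB], by
$$\langle\partial_Au,\phi\rangle=\lim_{k\to\infty}\int_{\partial\Omega_k}\phi\cdot\partial_Au\,d\sigma,\qquad\phi\in C^\alpha(\overline\Omega),\tag{1}$$
and the condition on $N$ is tested against those $\phi$ that vanish on $D$.

Here $\Omega_k\Subset\Omega$ is Verchota's smooth exhaustion [V, Theorem 1.12]. These domains are uniformly Lipschitz. Their boundaries are parametrized by $\partial\Omega$ so that points converge nontangentially, normals converge a.e., and Jacobians converge boundedly a.e. to $1$.

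### The theorem

**Theorem.** *There is $q>2$, depending only on $M$ and $A$, with the following property. Assume (H1) and (H2) with $q(1-\epsilon)>2-\epsilon$, and put*
$$p_1=\frac{q'}2<1,\qquad p_0=\min\Big\{2,\ q\,\frac{1-\epsilon}{2-\epsilon}\Big\}>1 .$$

1. *If $1<p<p_0$, $f\in L^p(N)$ and $g\in W^{1,p}(\partial\Omega)$, then $(\mathrm{MP})_p$ has a unique solution, and*
$$\|(\nabla u)^*\|_p\le C\big(\|f\|_{L^p(N)}+\|g\|_{W^{1,p}(\partial\Omega)}\big).$$
2. *If $p_1<p\le1$, $f\in H^p(N)$ and $g\in H^{1,p}$, then $(\mathrm{MP})_p$ has a unique solution, and*
$$\|u\|_{H^{1,p}}+\|\partial_Au\|_{H^p}+\|(\nabla u)^*\|_p\le C\big(\|f\|_{H^p(N)}+\|g\|_{H^{1,p}}\big).$$

*In both cases $u$ and $\nabla u$ have nontangential limits a.e.*

This contains the main theorem of Ott and Brown [OB, Theorem 1.2]. As in their paper, $q$ comes from Gehring's lemma. In terms of that exponent, the restriction on $\epsilon$ and the range of $p>1$ are the ones their proof gives.

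### Previous work and what is new

The mixed problem for the Laplacian in general Lipschitz domains was solved in [OB2, TOB]. The Lamé system was treated in a restricted class of domains in [BM], and in general planar Lipschitz domains in [OB]. More recently, Dong and Ulmer [DU] treated scalar equations with variable coefficients, assuming solvability of the pure problems. Khandelwal and Li [KL] obtained $W^{2,p}$ estimates in $C^{1,\alpha}$ and polyhedral domains, with an extension to planar elasticity. Neither paper covers the theorem above, and I know of no proof of it other than that of [OB].

What is new here is the proof. It makes the following replacements.

| Ingredient of [OB] | Replacement |
|---|---|
| $L^2$ theory of the pure problems [DKV] | Testing against a translate of the solution (Lemma 4) |
| Coifman–McIntosh–Meyer theorem [CMM] | Subtracting the kernel at an exterior point (Lemma 3) |
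| Green function estimates [TKB] | Self-adjointness of the solution operator (Proposition 6) |
| Separate solution of the regularity problem | One estimate for both kinds of atoms (Proposition 6) |
| Shen's real-variable theorem [Sh] | Summing the same atoms in $L^p$ (Section 7) |
| Fractional integration and Dirichlet uniqueness | Duality between $W^{1,q}$ and $W^{1,q'}$ (Section 3) |

The use of atoms goes back to Dahlberg and Kenig [DK]. From [OB2, TOB] I keep the idea of combining higher integrability with a Whitney decomposition near $\Lambda$. The translation argument adapts Savaré's form [Sa] of Nirenberg's method. Lemma 3 imitates the classical derivation of Poisson's formula from Cauchy's. The summation of atoms by duality is a known device; compare [GK].

## 2. Standard tools

Constants may depend on $\Omega$, $D$, $A$ and the exponents, unless stated otherwise. Let $\mathcal M$ be the Hardy–Littlewood maximal operator on $\partial\Omega$. Put
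$$V=\{w\in W^{1,2}(\Omega;\mathbb R^2):w=0\text{ a.e. on }D\},\qquad \langle F\rangle_{t,B}=\Big(\frac1{|B|}\int_{\Omega\cap B}|F|^t\Big)^{1/t}.$$

**Poincaré inequalities.** Fix a large $K=K(M)$, and call a disc *small* if its radius is at most $r_0/K$. Let $B$ be a small disc and $w\in W^{1,1}(\Omega)$. After flattening the boundary, the Sobolev and trace inequalities give a constant $w_B$ with
$$\|w-w_B\|_{L^2(\Omega\cap B)}+\|w-w_B\|_{L^1(\partial\Omega\cap B)}\le C(M)\|\nabla w\|_{L^1(\Omega\cap KB)}.\tag{2}$$
If $w=0$ on $D$ and $B$ meets $D$, we take $w_B=0$. This is allowed after doubling $K$: if $B$ has radius $\rho$, then (H1) and (2) for $2B$ give $\rho|w_{2B}|\le C(M)\|\nabla w\|_{L^1(\Omega\cap 2KB)}$. Globally,
$$\|w\|_{L^2(\Omega)}+\|w\|_{L^1(\partial\Omega)}\lesssim\|\nabla w\|_{L^1(\Omega)}+\|w\|_{L^1(D)}.\tag{3}$$

**Korn's inequality** [OSY, Chapter I, §2]. For $w\in V$ we have $\|\nabla w\|_2^2\le C\int_\Omega Q(\nabla w)$. If $w$ is supported in a small disc, $C$ depends only on $M$ and $A$.

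**Gehring's lemma** [G, Chapter V]. Let $F\in L^2$ and $m\ge 0$. Suppose that $\langle F\rangle_{2,B'}\le C_0(\langle F\rangle_{1,2KB'}+m)$ whenever $2KB'\subset2B$. Then $\langle F\rangle_{q,B}\le C(\langle F\rangle_{2,2B}+m)$, where $q>2$ and $C$ depend only on $C_0$ and $K$.

**$L^t$ atoms** [CW, Theorem A]. If $t>1$ and $b\in L^t$ has mean zero and support in $\Delta(x,r)$, then
$$\|b\|_{H^p}\lesssim r^{1/p-1/t}\|b\|_t.\tag{4}$$

We also need two instances of the Carleson–Duren embedding, whose proof we recall.

**Lemma 1.** *Let $p>1/2$, $Lu=0$ and $(\nabla u)^*\in L^p$. Then*
$$\|\nabla u\|_{L^{2p}(\Omega)}\lesssim\|(\nabla u)^*\|_p,\tag{5}$$
*and $u$ converges nontangentially a.e. to its Sobolev trace. If $p<1$ and $\alpha=1/p-1$, then*
$$\sup_k\Big|\int_{\partial\Omega_k}\phi\cdot\partial_Au\,d\sigma\Big|\lesssim\|\phi\|_{C^\alpha(\overline\Omega)}\|(\nabla u)^*\|_p.\tag{6}$$

*Proof.* Let $\beta\ge1$, and let $\omega$ be a measure on $\Omega$ with $\omega(B(x,r))\lesssim r^\beta$ for $x\in\partial\Omega$. If $|F(z)|>\tau$, then $F^*>\tau$ on $\Delta(\hat z,d(z))$, where $\hat z$ is a nearest boundary point. Vitali's lemma for the discs $B(\hat z,2d(z))$, followed by Chebyshev's inequality, gives
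$$\omega\{|F|>\tau\}\lesssim\sigma\{F^*>\tau\}^\beta\le(\tau^{-p}\|F^*\|_p^p)^{\beta-1}\sigma\{F^*>\tau\}.$$
Integration against $\tau^{\beta p-1}d\tau$ gives $\|F\|_{L^{\beta p}(\omega)}\lesssim\|F^*\|_p$.

Lebesgue measure, with $\beta=2$, gives (5). So $u\in W^{1,1}(\Omega)$, and in each chart its trace is a.e. its vertical limit. This is also its nontangential limit, because $\nabla u$ is bounded in almost every cone of each aperture.

For (6), put $d_k=\operatorname{dist}(\cdot,\partial\Omega_k)$. The Whitney extension $\phi_k$ of $\phi|_{\partial\Omega_k}$ satisfies $|\nabla\phi_k|\lesssim\|\phi\|_{C^\alpha}d_k^{\alpha-1}$, and the integral in (6) equals $\int_{\Omega_k}A\nabla u:\nabla\phi_k$. Take $\omega=d_k^{\alpha-1}1_{\Omega_k}dy$. Since the $\Omega_k$ are uniformly Lipschitz, these measures satisfy the hypothesis uniformly, with $\beta=1+\alpha=1/p$. ∎

## 3. Higher integrability and uniqueness

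For $F\in L^2(\Omega;\mathbb R^{2\times2})$, Korn's inequality and (3) give a unique $w\in V$ with
$$\int_\Omega A\nabla w:\nabla\phi=\int_\Omega F:\nabla\phi\qquad(\phi\in V).\tag{7}$$
Write $TF=\nabla w$. The operator $T$ is bounded on $L^2$. It is self-adjoint because $A$ is symmetric. The following Meyers-type estimate fixes the exponent $q$.

**Lemma 2.** *There is $q=q(M,A)>2$ such that, for every small disc $B$,*
$$\langle TF\rangle_{q,B}\lesssim\langle TF\rangle_{2,2B}+\|F\|_{L^\infty(\Omega\cap 2B)}.$$
*In particular, $T$ maps $L^\infty(\Omega)$ into $L^q(\Omega)$.*

*Proof.* Let $B'$ have radius $\rho$, with $2B'$ small. Choose $1_{B'}\le\eta\le1_{2B'}$ with $|\nabla\eta|\le2/\rho$, and put $v=w-w_{2B'}$. Our choice of $w_{2B'}$ ensures that $\eta v$ and $\eta^2v$ lie in $V$. We have the pointwise identity
$$Q(\nabla(\eta v))=A\nabla w:\nabla(\eta^2v)+Q(v\otimes\nabla\eta).$$
Integrate it, and use (7), Korn's inequality and Young's inequality. This gives
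$$\|\nabla(\eta v)\|_2\le C\big(\rho^{-1}\|v\|_{L^2(\Omega\cap 2B')}+\|F\|_{L^2(\Omega\cap 2B')}\big).$$
By (2),
$$\langle\nabla w\rangle_{2,B'}\le C(M,A)\big(\langle\nabla w\rangle_{1,2KB'}+\|F\|_{L^\infty(\Omega\cap 2B')}\big).$$
Apply Gehring's lemma. ∎

**Proof of uniqueness.** Let $p>p_1$, and let $u$ solve $(\mathrm{MP})_p$ with zero data. Since $2p>q'$, Lemma 1 shows that $u\in W^{1,q'}(\Omega)$, with zero trace on $D$.

Take $F\in L^\infty$, and let $w$ solve (7). Then $w\in W^{1,q}(\Omega)\subset C^{1-2/q}(\overline\Omega)$ and $w=0$ on $D$. Hence
$$\int_\Omega A\nabla u:\nabla w=\lim_k\int_{\partial\Omega_k}w\cdot\partial_Au\,d\sigma=0.\tag{8}$$
For $p\ge1$, the limit vanishes by dominated convergence. For $p<1$, it vanishes by (1), because $1-2/q=1/p_1-1>\alpha$.

Next we show that $u$ is an admissible test function in (7). Cover the plane by a grid of discs $B_i$ of radius $h$, with a smooth subordinate partition of unity $\chi_i$ satisfying $|\nabla\chi_i|\lesssim1/h$. Then $u_h=\sum\chi_iu_{B_i}$ lies in $V$, and
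$$u_h-u=\sum\chi_i(u_{B_i}-u),\qquad\nabla u_h=\sum(u_{B_i}-u)\otimes\nabla\chi_i.$$
By (2) and Hölder's inequality, $\|u-u_{B_i}\|_{L^{q'}(\Omega\cap B_i)}\lesssim h\|\nabla u\|_{L^{q'}(\Omega\cap KB_i)}$. So $u_h\to u$ in $L^{q'}$, and $\nabla u_h$ is bounded in $L^{q'}$. Therefore $\nabla u_h\rightharpoonup\nabla u$ in $L^{q'}$.

Put $\phi=u_h$ in (7), let $h\to0$, and use (8). We get $\int F:\nabla u=0$ for every bounded $F$. So $u$ is constant, and hence zero. ∎

## 4. Cauchy data control the maximal function

For a vector $\xi$ and a $2\times2$ matrix $U$, put
$$P(\xi)U=\big((AU)\xi,\ U\xi^\perp\big)\in\mathbb R^2\times\mathbb R^2.$$
For $\xi\neq0$, the map $P(\xi)$ is invertible. Indeed, $P(\xi)U=0$ forces $U=v\otimes\xi$ and $Q(U)=v\cdot(AU)\xi=0$. So $U$ is antisymmetric and has rank at most one, which gives $U=0$.

The equation $Lu=0$ reads $P(\partial)\nabla u=0$. We say that a solution $u\in W^{1,2}(\Omega)$ has *Cauchy data* $c\in L^1(\partial\Omega)$ if
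$$\int_\Omega P(\nabla\phi)\nabla u\,dy=\int_{\partial\Omega}\phi\,c\,d\sigma\tag{9}$$
for all scalar Lipschitz functions $\phi$. A solution that is smooth up to the boundary has Cauchy data $P(\nu)\nabla u=(\partial_Au,u')$.

Taking $\phi=1$ in (9) gives $\int c=0$. Also, the second component of $c$ is always the distributional derivative $u'$ of the trace. This follows from the identity $\int_\Omega\nabla u\,(\nabla\phi)^\perp=-\int_{\partial\Omega}u\phi'$ for smooth $\phi$, which extends by density to all $u\in W^{1,2}$.

**Lemma 3.** *If $u$ has Cauchy data $c$, then $\nabla u$ has nontangential limits a.e., and they satisfy $P(\nu)\nabla u=c$. Moreover,*
$$\|(\nabla u)^*\|_p\lesssim\|c\|_{L^p}\quad(p>1),\qquad\|(\nabla u)^*\|_p\lesssim\|c\|_{H^p}\quad(1/2<p\le1).$$

*Proof.* Let $E$ be the inverse Fourier transform of $-P(i\xi)^{-1}$. It is smooth off the origin and homogeneous of degree $-1$, so
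$$|E(v)-E(w)|\lesssim\frac{|v-w|}{\min(|v|,|w|)^2}.\tag{10}$$
By (9), $P(\partial)(1_\Omega\nabla u)=-c\,\sigma$ in $\mathbb R^2$. Hence $1_\Omega\nabla u=E*(c\,\sigma)$.

Given $z\in\Omega$, choose an exterior point $\tilde z$ with $|z-\tilde z|\approx\operatorname{dist}(\tilde z,\overline\Omega)\approx d(z)$. The convolution vanishes at $\tilde z$, so
$$\nabla u(z)=\int_{\partial\Omega}\Phi_z\,c\,d\sigma,\qquad\Phi_z(y)=E(z-y)-E(\tilde z-y).$$
If $z\in\Gamma(x)$ and $y\in\partial\Omega$, then $|z-y|\approx|\tilde z-y|\approx d(z)+|x-y|$. Thus (10) gives the Poisson-type bound
$$|\Phi_z(y)|\lesssim\frac{d(z)}{(d(z)+|x-y|)^2}.\tag{11}$$
Hence $(\nabla u)^*\lesssim\mathcal Mc$, which settles $p>1$.

Let $a$ be an atom on $\Delta(x_0,r)$, and let $z\in\Gamma(x)$. By (11), $|\int\Phi_za|\lesssim1$. If $|x-x_0|>2r$, subtract $\Phi_z(x_0)$ and use (10) to get $|\int\Phi_za|\lesssim r^2/|x-x_0|^2$. For $p>1/2$,
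$$\int_{\partial\Omega}\min\{1,r^2/|x-x_0|^2\}^p\,d\sigma(x)\lesssim r.$$
Summing over an atomic decomposition of $c$ settles $p\le1$.

Finally, let $x$ be a Lebesgue point of $c$ and $\nu$, and put $U=P(\nu(x))^{-1}c(x)$. The solution $u(y)-Uy$ has Cauchy data $c-P(\nu)U$, whose Lebesgue value at $x$ is zero. By (11), $\nabla u(z)-U\to0$ as $z\to x$ in $\Gamma(x)$. ∎

## 5. Weak solutions have Cauchy data

Let $f$ be bounded and $g$ Lipschitz on $\partial\Omega$. The *weak solution* with data $(f,g)$ is the function $u\in W^{1,2}(\Omega)$ with $u=g$ on $D$ and
$$\int_\Omega A\nabla u:\nabla\phi=\int_{\partial\Omega}f\cdot\phi\,d\sigma\qquad(\phi\in V).\tag{12}$$
We first find its Cauchy data away from $\Lambda$.

**Lemma 4.** *Let $B=B(x,\rho)$, with $x\in\partial\Omega$ and $3\rho\le r_0$. Suppose that $\partial\Omega\cap3B$ lies in $D$ or in $N$. Then there is $c\in L^2(\partial\Omega\cap B)$ such that (9) holds for all Lipschitz $\phi$ supported in $B$, and*
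$$\int_{\partial\Omega\cap B}|c|^2\lesssim\mathcal E:=\frac1\rho\int_{\Omega\cap3B}|\nabla u|^2+\int_{\partial\Omega\cap3B}\big(|f|^2+|g'|^2\big).$$

*Proof.* Rescale so that $\rho=1$, and use graph coordinates. Fix a smooth $\eta$ with $1_B\le\eta\le1_{2B}$. For $0<h<1/2$, put
$$S=\{y\in3B:0<y_2-\psi(y_1)<h\},\qquad J=\int_S\eta|\nabla u|^2.$$
We will show that $J\lesssim h\mathcal E$.

*Step 1: the symmetric gradient.* Define $v\in W^{1,2}(\Omega\cap2B)$ as follows.

- In the $N$ case, $v(y)=u(y+he_2)$.
- In the $D$ case, $v(y)=u(y-he_2)$ off $S$, and $v(y)=g(y_1,\psi(y_1))$ on $S$.

In both cases $\eta(v-u)\in V$, and integration along vertical segments gives $\|v-u\|_{L^2(\Omega\cap2B)}\le h\mathcal E^{1/2}$. Expand $Q$, and test (12) with $\eta(v-u)$. The result is
$$\int_\Omega\eta\,[Q(\nabla v)-Q(\nabla u)]=\int_\Omega\eta\,Q(\nabla v-\nabla u)+2\int_{\partial\Omega}\eta f\cdot(v-u)+O(h\mathcal E).\tag{13}$$
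We evaluate the left side by translating the variable. This changes $\eta$ by $O(h)$.

In the $N$ case, the left side is $-\int_S\eta Q(\nabla u)+O(h\mathcal E)$. On the boundary, $(v-u)(y)=\int_0^h\partial_2u(y+\tau e_2)\,d\tau$. By the Cauchy–Schwarz inequality, the boundary term in (13) is at most $C(h\mathcal E)^{1/2}(J+h\mathcal E)^{1/2}$ in absolute value. Since $Q\ge0$, we obtain
$$\int_S\eta\,Q(\nabla u)\lesssim h\mathcal E+(h\mathcal EJ)^{1/2}.\tag{14}$$

In the $D$ case, $\int_S\eta Q(\nabla v)\lesssim h\mathcal E$, so the left side of (13) is $O(h\mathcal E)$. The boundary term vanishes. Hence $\int_\Omega\eta Q(\nabla v-\nabla u)\lesssim h\mathcal E$. Now (14) follows from $Q(\nabla u)\le2Q(\nabla v)+2Q(\nabla v-\nabla u)$.

*Step 2: the rotation.* Put $\theta=\min\{1,(y_2-\psi(y_1))/h\}$. Let $Y\in L^1(\Omega)$ be divergence free, and let $\phi$ be Lipschitz and zero outside $2B$. The Lipschitz function $\theta\phi$ vanishes on $\partial\Omega$, so $\int_\Omega Y\cdot\nabla(\theta\phi)=0$. (Truncate $\theta\phi$ near the value zero to obtain compact support, then use dominated convergence.) That is,
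$$\frac1h\int_S\phi\,(\psi'Y_1-Y_2)=\int_\Omega\theta\,Y\cdot\nabla\phi.\tag{15}$$

Put $a=(\lambda+2\mu)\operatorname{div}u$ and $b=\mu(\partial_1u_2-\partial_2u_1)$. As is classical in plane elasticity, $Lu=0$ is the Cauchy–Riemann system
$$\partial_1a=\partial_2b,\qquad\partial_2a=-\partial_1b.$$
Hence $Y=(2ab,\,a^2-b^2)$ is divergence free. With $\phi=\eta$, (15) gives
$$\int_S\eta\,(b^2-a^2+2\psi'ab)=O(h\mathcal E).$$
Since $|2\psi'ab|\le b^2/2+2M^2a^2$, we get $\int_S\eta b^2\lesssim\int_S\eta a^2+h\mathcal E$. Also $a^2\lesssim Q(\nabla u)$ and $|\nabla u|^2\lesssim Q(\nabla u)+b^2$. So (14) yields $J\lesssim h\mathcal E+(h\mathcal EJ)^{1/2}$, and therefore $J\lesssim h\mathcal E$.

*Step 3: the limit $h\to0$.* Let $\phi$ be Lipschitz and supported in $B$. Each component of $P(\nabla\phi)\nabla u$ has the form $Y\cdot\nabla\phi$, with $Y$ divergence free and $|Y|\lesssim|\nabla u|$. By (15),
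$$\Big|\int_\Omega P(\nabla\phi)\nabla u\Big|\lesssim\limsup_{h\to0}\Big(\frac Jh\Big)^{1/2}\Big(\frac1h\int_S\phi^2\Big)^{1/2}\lesssim\mathcal E^{1/2}\|\phi\|_{L^2(\partial\Omega)}.$$
The Riesz representation theorem gives $c$. ∎

Next we cross $\Lambda$. This is the only place where (H2) is used.

**Lemma 5.** *Let $1<t<p_0$, and suppose that the weak solution satisfies $\nabla u\in L^q(\Omega)$. Then $u$ has Cauchy data $c\in L^t$, whose first component equals $f$ a.e. on $N$. For each small disc $B$ of radius $R$ centered on $\partial\Omega$,*
$$\Big(\frac1R\int_{\partial\Omega\cap B}|c|^t\Big)^{1/t}\lesssim\langle\nabla u\rangle_{q,2B}+m,\qquad m=\|(f,g')\|_{L^\infty(\partial\Omega\cap2B)}.$$

*Proof.* Lemma 4 and a partition of unity give $c\in L^2_{\rm loc}(\partial\Omega\setminus\Lambda)$ satisfying (9) whenever $\phi$ vanishes near $\Lambda$. By (12), its first component is $f$ on $N\setminus\Lambda$. Recall that $\sigma(\Lambda)=0$.

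By Vitali's lemma, cover $(\partial\Omega\cap B)\setminus\Lambda$ by discs $B_j=B(x_j,\rho_j)$ centered in that set, with $\rho_j=\kappa\min\{\delta(x_j),R\}$ and with the discs $\frac15B_j$ disjoint. Choose $\kappa=\kappa(M)$ small. Then $\min\{\delta,R\}\approx\rho_j$ on $3B_j$, and the discs $3B_j$ lie in $2B$ and have bounded overlap. Each $\partial\Omega\cap3B_j$ lies in an arc missing $\Lambda$, and hence in $D$ or in $N$.

Since $t<2$, Lemma 4 and Hölder's inequality give
$$\int_{\partial\Omega\cap B_j}|c|^t\lesssim\rho_j^{1-2t/q}\Big(\int_{\Omega\cap3B_j}|\nabla u|^q\Big)^{t/q}+\rho_jm^t.$$
Put $\beta=(q-2t)/(q-t)$. The condition $t<p_0$ gives $\epsilon<\beta<1$. So (H2) yields
$$\sum_j\rho_j^\beta\lesssim\int_{\Omega\cap2B}\big(\delta^{\beta-2}+R^{\beta-2}\big)\,dy\lesssim R^\beta.$$
Also $\sum\rho_j\lesssim R$. Summing over $j$ with Hölder's inequality, we obtain
$$\int_{\partial\Omega\cap B}|c|^t\lesssim R^{1-2t/q}\Big(\int_{\Omega\cap2B}|\nabla u|^q\Big)^{t/q}+Rm^t.$$
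This is the stated estimate, and it shows that $c\in L^t(\partial\Omega)$.

It remains to prove (9) for a general Lipschitz $\phi$. Apply it to $\chi_h\phi$, where $\chi_h=\min\{1,(\delta/h-1)_+\}$. The term containing $\nabla\chi_h$ is at most $C\|\phi\|_\infty\int_{\{\delta<2h\}}|\nabla u|/\delta$. Our assumption on $\epsilon$ says that $q'<2-\epsilon$, so $1/\delta\in L^{q'}(\Omega)$ and this term tends to zero. The other terms converge by dominated convergence. ∎

## 6. The estimate for atoms

An *atomic pair* $(f,g)$ consists of an atom and a 1-atom on the same $\Delta(x_0,r)$. Either may be zero. Put $\Delta_k=\Delta(x_0,2^kr)$ for $k\ge0$, $\Delta_{-1}=\emptyset$, and $\Sigma_k=\Delta_k\setminus\Delta_{k-1}$.

**Proposition 6.** *The weak solution for an atomic pair has Cauchy data $c$. For $1<t<p_0$,*
$$\|c\|_{L^t(\Sigma_k)}\lesssim2^{-k/p_1}(2^kr)^{1/t}\qquad(k\ge0).\tag{16}$$

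*Proof.* Let $B_0=B(x_0,C_1r)$, with $C_1$ a large fixed constant. Extend $g$ to a function $G$ supported in $B_0$ with $|\nabla G|\lesssim1$. For $\phi\in V$,
$$\Big|\int_{\partial\Omega}f\cdot\phi\Big|\lesssim\|\nabla\phi\|_{L^1(\Omega\cap B_0)}.$$
If $B(x_0,r)$ is small, this follows from (2) and $\int f=0$. Otherwise $B_0\supset\Omega$, and it follows from (3). By the Hahn–Banach theorem, $\int f\cdot\phi=\int_\Omega F_0:\nabla\phi$ for some $F_0$ with $|F_0|\lesssim1_{B_0}$. With $F=F_0-A\nabla G$, the weak solution therefore satisfies
$$\nabla u=\nabla G+TF,\qquad|\nabla G|+|F|\lesssim1_{B_0}.$$
By Lemma 2, $\nabla u\in L^q(\Omega)$, so Lemma 5 applies.

If $\Sigma_k\ne\emptyset$, then $2^kr\le r_1$. Cover $\Sigma_k$ by a bounded number of discs $B$ centered in $\Sigma_k$, of radius $\rho=\kappa2^kr$. Here $\kappa\le1/20$ is a fixed constant that makes $2B$ small. We claim that
$$\langle TF\rangle_{2,4B}\lesssim(r/\rho)^{2/q'}\approx2^{-k/p_1}.\tag{17}$$
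If $\rho<C_1r$, then $k$ is bounded, and (17) follows from $\|TF\|_2\lesssim r$.

If $\rho\ge C_1r$, then $B_0\subset B':=B(x_0,\rho)$, and $2B'$ is disjoint from $4B$. Put $H=1_{4B}TF$. Self-adjointness of $T$, and Lemma 2 for $TH$ on $B'$, give
$$\|H\|_2^2=\int_\Omega F:TH\lesssim r^{2/q'}\|TH\|_{L^q(\Omega\cap B')}\lesssim r^{2/q'}\rho^{2/q-1}\|H\|_2.$$
This proves (17).

Now apply Lemma 5 on $B$, then Lemma 2 on $2B$, then (17). The contributions of $f$, $g'$, $F$ and $\nabla G$ are bounded, and they vanish when $\rho\ge C_1r$. We obtain $\|c\|_{L^t(\partial\Omega\cap B)}\lesssim2^{-k/p_1}\rho^{1/t}$, and (16) follows. ∎

## 7. Existence

In both parts of the theorem we write the data as a sum $\sum\gamma_j(f_j,g_j)$ of atomic pairs. Let $u_j$ be the corresponding weak solutions and $c_j$ their Cauchy data. We first sum the $c_j$, and then the $u_j$.

### 7.1. Summing the Cauchy data for $p_1<p\le1$

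Consider one atomic pair of radius $r$, with weak solution $u$ and Cauchy data $c$. We claim that
$$\|c\|_{H^p}+\|u\|_{H^{1,p}}\lesssim r^{1/p}.\tag{18}$$

Fix $t\in(1,p_0)$. Let $m_k$ be the mean of $c$ on $\Delta_k$, with $m_{-1}=0$. Since $\int c=0$, (16) gives
$$|m_k|\lesssim(2^kr)^{-1}\sum_{l>k}\int_{\Sigma_l}|c|\lesssim2^{-k/p_1}.$$
The functions $b_k=(c-m_k)1_{\Delta_k}-(c-m_{k-1})1_{\Delta_{k-1}}$ have mean zero and sum to $c$. They satisfy $\|b_k\|_t\lesssim2^{-k/p_1}(2^kr)^{1/t}$. By (4),
$$\|c\|_{H^p}^p\lesssim\sum_k2^{-kp/p_1}2^kr\lesssim r.$$

In particular, $\|u'\|_{H^p}\lesssim r^{1/p}$. By (3), (5) and Lemma 3, we also have $\|u\|_{L^1(\partial\Omega)}\lesssim r^{1/p}+r^2\lesssim r^{1/p}$.

Take a nearly optimal atomic decomposition of $u'$. An atom on a small disc is supported in an arc of comparable length, so its primitive on that arc is a 1-atom of comparable radius. Subtract the corresponding sum of primitives from $u$. The coefficients of the remaining atoms have sum $O(r^{1/p})$. So the remainder has $L^1$ norm $O(r^{1/p})$ and derivative bounded by $O(r^{1/p})$. It is therefore $O(r^{1/p})$ times a 1-atom of radius $r_1$. This proves (18).

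For general data, the definitions give a decomposition with $\sum\gamma_j^pr_j\lesssim\|f\|_{H^p(N)}^p+\|g\|_{H^{1,p}}^p$. By (18), $\sum\gamma_jc_j$ converges in $H^p$ and $\sum\gamma_ju_j|_{\partial\Omega}$ converges in $H^{1,p}$. Both sums are bounded by a constant times the quasinorm of the data.

### 7.2. Summing the Cauchy data for $1<p<p_0$

We use the iterated Calderón–Zygmund decomposition. Let $\varphi\in L^p(\partial\Omega)$, and write $\varphi_I$ for its mean on an arc $I$. Bisect each component of $\partial\Omega$ repeatedly to obtain dyadic arcs. Select each component. Whenever $I$ is selected, select as its children the maximal dyadic arcs $I'\subset I$ with $|\varphi|_{I'}>2|\varphi|_I$. Put
$$b_I=(\varphi-\varphi_I)1_I-\sum_{I'\text{ child of }I}(\varphi-\varphi_{I'})1_{I'}.$$
Then $\int b_I=0$ and $|b_I|\le5|\varphi|_I1_I$. The means $|\varphi|_I$ at least double along each chain of selected arcs, so
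$$\sum_{I\text{ selected}}|\varphi|_I1_I\lesssim\mathcal M\varphi.$$
Thus $\sum b_I$ converges a.e. and in $L^p$. It telescopes to $\varphi$ minus its means on the components.

Extend $f$ to $D$ by a constant so that $\int f=0$. Apply the decomposition to $f$ and to $g'$. In the second case, replace each $b_I$ by its primitive on $I$. The remainders of $f$ and $g$ are locally constant, and form a multiple of an atomic pair of radius $r_1$.

We obtain $(f,g)=\sum\gamma_j(f_j,g_j)$ in $L^p$, with $\gamma_j\ge0$ and atomic pairs on sets $\Delta(x_j,r_j)$. There are also sets $I_j\subset\Delta(x_j,r_j)$, each an arc or all of $\partial\Omega$, with $\sigma(I_j)=r_j$ and
$$\Big\|\sum\gamma_j1_{I_j}\Big\|_p\lesssim\|f\|_{L^p(N)}+\|g\|_{W^{1,p}(\partial\Omega)}.\tag{19}$$

Choose $t\in(p,p_0)$. For $0\le\zeta\in L^{p'}$, put $Z=(\mathcal M(\zeta^{t'}))^{1/t'}$. Then $\|Z\|_{p'}\lesssim\|\zeta\|_{p'}$, because $p'>t'$. By (16) and Hölder's inequality,
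$$\int|c_j|\,\zeta\lesssim\sum_k2^{-k/p_1}2^kr_j\inf_{I_j}Z\lesssim\int_{I_j}Z.$$
Multiply by $\gamma_j$, sum over $j$, and take the supremum over $\|\zeta\|_{p'}\le1$. This gives
$$\Big\|\sum\gamma_j|c_j|\Big\|_p\lesssim\Big\|\sum\gamma_j1_{I_j}\Big\|_p.$$
So $\sum\gamma_jc_j$ converges in $L^p$, and its norm is bounded by a constant times the right side of (19).

### 7.3. Summing the solutions

Put $U_n=\sum_{j\le n}\gamma_ju_j$. In both ranges of $p$, Lemma 3 gives $\|(\nabla(U_n-U_l))^*\|_p\to0$ as $n,l\to\infty$. Also $U_n\to g$ in $L^1(D)$. By (5) and (3), $U_n$ converges in $W^{1,1}(\Omega)$ to a solution $u$ of $Lu=0$ whose trace on $D$ is $g$.

By interior estimates, the gradients converge locally uniformly. Fatou's lemma then gives
$$\|(\nabla(u-U_n))^*\|_p\to0.\tag{20}$$
Hence $(\nabla u)^*$ satisfies the asserted estimate. Each $\nabla U_n$ has nontangential limits a.e., so by (20) the same is true of $\nabla u$. By Lemma 1, $u$ converges nontangentially a.e. to its trace, which is $\sum\gamma_ju_j|_{\partial\Omega}$.

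Finally, we show that
$$\partial_Au=\sum\gamma_j\,\partial_Au_j.$$
For $p\ge1$, this holds in $L^p$ by (20). For $p<1$, we have $(\nabla U_n)^*\in L^1$. By dominated convergence, the limit (1) for $U_n$ exists and equals $\int_{\partial\Omega}\phi\cdot\partial_AU_n$. By (6) and (20), the integrals in (1) for $u-U_n$ tend to zero uniformly in $k$. So the identity holds in the sense of (1), for every $\phi\in C^\alpha(\overline\Omega)$.

By Lemmas 3 and 5, $\partial_Au_j$ is the first component of $c_j$ and equals $f_j$ on $N$. Thus $\partial_Au=f$ on $N$. For $p\le1$, the bounds on $\|\partial_Au\|_{H^p}$ and $\|u\|_{H^{1,p}}$ follow from Section 7.1. Uniqueness was proved in Section 3, so the proof of the theorem is complete. ∎
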